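# Gamma-positivity of symmetric edge polytopes: a 16-dimensional counterexample, the exact cyclomatic threshold, and arbitrary sign patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni disproved the γ-positivity conjecture for symmetric edge polytopes with an example of dimension 36 and cyclomatic number 4. We give a counterexample of dimension 16. We prove that the conjecture holds for cyclomatic number at most 2 and fails for every cyclomatic number at least 3. We also show that every finite sign pattern occurs among consecutive γ-coefficients, even for graphs of arbitrarily high connectivity. No proof needs a computer.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph. Its symmetric edge polytope
$$Q_G=\operatorname{conv}\{\pm(e_u-e_v):uv\in E\}$$
has dimension $d=|V|-1$. The cyclomatic number of $G$ is $g=|E|-d$. The Ehrhart $h^*$-polynomial of $Q_G$ is palindromic of degree $d$, so
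$$h^*_G(t)=\sum_{k\le d/2}\gamma_k\,t^k(1+t)^{d-2k}.$$
Put $\gamma_G(x)=\sum_k\gamma_kx^k$, and call $G$ *γ-positive* if all $\gamma_k\ge0$.

### Previous results

Ohsugi and Tsuchiya [OT1] conjectured that every graph is γ-positive. This holds for cycles and for cones [OT1], and for complete bipartite graphs [HJM]. One always has $\gamma_1=2g$ and $\gamma_2\ge0$ [DJKV, KT]. Davis, Higashitani and Ohsugi [DHO] disproved the extension to regular matroids, using non-graphic matroids.

Let $\Theta(a_1,\dots,a_m)$ consist of two vertices joined by internally disjoint paths of lengths $a_1,\dots,a_m$. Ferroni [F] disproved the conjecture itself. His smallest example is $\Theta(8,8,8,8,8)$, which has $d=36$, $g=4$ and $\gamma_{16}<0$. To my knowledge these are the smallest previously known values of the dimension, the cyclomatic number and the index. His examples are series-parallel, so none is 3-connected.

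### New results

**Theorem A.** Let $K$ be the 17-vertex graph obtained from $K_5$ by replacing each of the six edges of a $K_4$ with a path of length 3. Then $\dim Q_K=16$ and
$$(\gamma_0,\dots,\gamma_8)=(1,\ 12,\ 96,\ 520,\ 1788,\ 3936,\ 5050,\ 2664,\ -216).$$
For all integers $k,d$ with $8\le k\le d/2$, some $d$-dimensional symmetric edge polytope has $\gamma_k<0$.

Thus even the weaker Charney–Davis-type inequality $(-1)^{d/2}h^*_G(-1)\ge0$ fails. Ferroni's examples satisfy it, because they are bipartite and so have $h^*_G(-1)=0$. The graph $K$ has radius 2, which is optimal since cones are γ-positive.

**Theorem B.**

1. Every connected graph with $g\le2$ is γ-positive.
2. For every $g\ge3$, some 2-connected bipartite series-parallel graph of cyclomatic number $g$ is not γ-positive. For $g=3$, the graph $\Theta(15,15,15,15)$ has $\gamma_{27}<0$.

**Theorem C.** Let $c\ge1$ and $\sigma_0,\dots,\sigma_r\in\{+1,-1\}$. There are a $c$-connected graph and an index $k$ such that $\operatorname{sgn}\gamma_{k+i}=\sigma_i$ for $0\le i\le r$. For $c=1$ one can require $k+r=d/2$.

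I do not claim that dimension 16 is minimal. Whether $\gamma_3,\dots,\gamma_7$ can be negative remains open.

## 2. Preliminaries

For $0<t<1$ put
$$p=\frac t{1+t},\qquad q=\frac1{1+t},\qquad x=pq,\qquad s=q-p.$$
Then $p+q=1$ and $s^2=1-4x$. We use the convention $\operatorname{sgn}0=0$.

Let $L_G\subset\mathbb Z^V$ be the lattice of vectors with coordinate sum zero, and let $\|\cdot\|_G$ be the norm with unit ball $Q_G$. Orient the edges arbitrarily. Then $\|y\|_G$ is the least cost $\sum_e|\xi_e|$ of a flow $\xi\in\mathbb R^E$ with divergence $y$. For $y\in L_G$, total unimodularity gives an integral optimal flow. Hence
$$S_G(t):=\sum_{y\in L_G}t^{\|y\|_G}=\frac{h_G^*(t)}{(1-t)^d},\qquad \gamma_G(x)=s^dS_G(t).\tag{1}$$
In particular, γ-polynomials multiply when two graphs are glued at a vertex.

We use three results of Ohsugi and Tsuchiya.

* **(F1)** If $G$ is bipartite and $e\in E$, then $h^*_G=(1+t)h^*_{G/e}$. Equivalently, $\gamma_G=\gamma_{G/e}$ [OT1, Prop. 5.4].
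* **(F2)** The cycle $C_n$ has $\gamma_{C_n}=\sum_{i<n/2}\binom{2i}ix^i$ [OT1, Prop. 5.7].
* **(F3)** For the cone $\widehat H$ over a graph $H$, the coefficient $\gamma_k$ counts the ordered pairs $(A,B)$ of disjoint $k$-subsets of $V(H)$ such that $H$ contains a matching of $A$ onto $B$.

Statement (F3) rephrases [OT2, Thm. 3.1 and Prop. 4.1]. These say that $\gamma_k$ is $4^k$ times the average, over all cuts of $H$, of the number of vertex sets of $k$-matchings in the cut.

## 3. Proof of Theorem A

**Lemma 1.** Let $u\ne v$ be vertices at distance at most 3 in $G$. Form $G'$ by adding a new path of length 3 from $u$ to $v$. Then
$$\gamma_{G'}=(1-x)\,\gamma_G+3x\,\gamma_{G+uv},$$
where $G+uv=G$ if $uv$ is already an edge.

*Proof.* Put $\alpha=e_u-e_v$ and choose a representative $y$ of each coset in $L_G/\mathbb Z\alpha$. Let $\alpha_1,\alpha_2,\alpha_3$ be the edge vectors of the new path, oriented so that their sum is $\alpha$.

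Each point of $L_G$ is uniquely $y+n\alpha$, and each point of $L_{G'}$ is uniquely $y+\sum n_i\alpha_i$. Fix $y$ and put $f(j)=\|y+j\alpha\|_G$. The norms of these two points, in $G+uv$ and in $G'$ respectively, are
$$\bar f(n)=\min_{j\in\mathbb Z}\bigl(f(j)+|n-j|\bigr),\qquad N(n_1,n_2,n_3)=\min_{j\in\mathbb Z}\Bigl(f(j)+\sum_i|n_i-j|\Bigr).$$

The function $f$ is convex, attains its minimum, and has integer increments in $[-3,3]$. Let $[L,R]$ be the nonempty interval of integers $j$ such that $f(j-1)$ and $f(j+1)$ are both at least $f(j)-1$. An endpoint may be infinite, in which case the corresponding cases below are empty.

We have $\bar f=f$ on $[L,R]$, and $\bar f(n)=f(R)+n-R$ for $n>R$. The situation to the left of $L$ is symmetric.

Sort $(n_1,n_2,n_3)$ as $a\le b\le c$. The function $j\mapsto\sum|n_i-j|$ has successive slopes $-3,-1,1,3$. Comparing slopes gives the following cases, together with the mirror images of the last two.

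| Case | A minimizing $j$ | Value of $N$ |
|---|---|---|
| $L\le b\le R$ | $b$ | $f(b)+(b-a)+(c-b)$ |
| $R<a$ | $a$ | $f(a)+2(b-a)+(c-b)$ |
| $a\le R<b$ | $R$ | $f(R)+(R-a)+2(b-R)+(c-b)$ |

Sum $t^{c-b}$ over $c\ge b$, weighting each sorted triple by its number of orderings. The result is $A_0=\frac{1+2t}{1-t}$ if $a=b$, and $A_1=\frac{3(1+t)}{1-t}$ if $a<b$. The contributions to $\sum t^N$ are therefore as follows.

* In the first case, each $b\in[L,R]$ contributes
$$t^{f(b)}\Bigl(A_0+A_1\frac t{1-t}\Bigr)=t^{f(b)}\,\frac{1+4t+t^2}{(1-t)^2}.$$
* In the second case, each $a>R$ contributes
$$t^{f(a)}\Bigl(A_0+A_1\frac{t^2}{1-t^2}\Bigr)=t^{f(a)}\,\frac{1+t+t^2}{(1-t)^2}.$$
* The third case contributes in total
$$t^{f(R)}A_1\frac1{1-t}\cdot\frac{t^2}{1-t^2}=\frac{3t}{(1-t)^2}\sum_{n>R}t^{\bar f(n)}.$$

Adding these and the mirror images gives
$$(1-t)^2\sum t^N=(1+t+t^2)\sum_n t^{f(n)}+3t\sum_n t^{\bar f(n)}.$$
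Now sum over $y$, multiply by $s^d/(1+t)^2$, and apply (1). ∎

*Proof of Theorem A.* The graph $K$ is a star with four leaves, with a path of length 3 added between each pair of leaves. The leaves are at distance 2 in the star, so Lemma 1 applies to each of the six paths in turn:
$$\gamma_K=\sum_{H\subseteq E(K_4)}(3x)^{|H|}(1-x)^{6-|H|}\,\gamma_{\widehat H}.$$
Here each $H$ is viewed as a graph on all four leaves. Put $w=1+2x$. The total weight of those $H$ that contain $r$ specified edges is $(3x)^rw^{6-r}$.

By (F3), the linear coefficient of $\gamma_{\widehat H}$ is $2|H|$. The quadratic coefficient is a sum over six ordered pairs $(A,B)$. Each pair has two possible matchings $M_1,M_2$, which are disjoint, and contributes
$$\mathbf 1_{M_1\subseteq H}+\mathbf 1_{M_2\subseteq H}-\mathbf 1_{M_1\cup M_2\subseteq H}.$$
Hence
$$\begin{aligned}\gamma_K&=w^6+12x(3x)w^5+6x^2\bigl(2(3x)^2w^4-(3x)^4w^2\bigr)\\&=(1+2x)^2\,(1+8x+60x^2+248x^3+556x^4+720x^5-54x^6).\end{aligned}$$
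Expanding gives the stated vector.

For general $k$ and $d$, glue $k-8$ triangles and $d-2k$ pendant edges to a vertex of $K$. The dimension becomes $d$, and the γ-polynomial becomes $(1+2x)^{k-8}\gamma_K$. So $\gamma_k=-216\cdot2^{k-8}$. ∎

## 4. A formula for all theta graphs

Ferroni [F] computed $h^*$ for theta graphs with equal path lengths. We need arbitrary lengths.

Let $W_a$ be a sum of $a$ independent steps, each equal to $+1$ with probability $q$ and to $-1$ with probability $p$. Put $U_n=(q^n-p^n)/s$, which is a polynomial in $x$. Define
$$P_a(\delta)=\frac{\Pr[W_a>|\delta|]-\Pr[W_a<-|\delta|]}s=\sum_{i:\ a-2i>|\delta|}\binom aix^iU_{a-2i}.$$

In $\Theta=\Theta(a_1,\dots,a_m)$, orient all paths from one end vertex to the other. Take independent integer flow values with $\Pr[\xi_e=n]=s\,t^{|n|}$. Each is positive with probability $p$ and negative with probability $p$. Counting edges on the $i$-th path, put
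$$X_i=a_i-2\#\{e:\xi_e<0\},\qquad X_i'=a_i-2\#\{e:\xi_e>0\}.$$
Both have the law of $W_{a_i}$, and $X_i+X_i'\ge0$. To break ties, fix $0<\varepsilon_1<\dots<\varepsilon_m<1$. Define the independent random intervals
$$I_i=[-X_i'+\varepsilon_i,\ X_i+\varepsilon_i].$$

**Lemma 2.** We have
$$s^{m-1}\gamma_\Theta=\Pr[I_1\cap\dots\cap I_m\neq\emptyset]\tag{2}$$
and
$$\gamma_\Theta=\sum_{i=1}^m\mathbb E\prod_{j\ne i}P_{a_j}(X_i+\varepsilon_i-\varepsilon_j).\tag{3}$$

*Proof.* Two integer flows have the same divergence exactly when they differ by a constant $c_i$ on each path $i$, with $\sum c_i=0$. Perturb the cost by adding, for each $i$, $\varepsilon_i$ times the flow on the first edge of path $i$. Since $\varepsilon_i<1$, the perturbed cost attains a minimum in each divergence class.

Raising path $i$ by one changes the perturbed cost by $X_i+\varepsilon_i$. Lowering path $j$ by one changes it by $X_j'-\varepsilon_j$. So a minimizer satisfies
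$$X_i+X_j'+\varepsilon_i-\varepsilon_j>0\qquad(i\ne j).\tag{4}$$
The inequality is strict because its left side is not an integer.

Conversely, by convexity, any nonzero change $(c_i)$ raises the perturbed cost by at least a nonempty sum of left sides of (4). So exactly one flow in each class satisfies (4). That flow has $X_i+X_j'\ge0$ for all $i\ne j$, so by the same argument it also minimizes the unperturbed cost.

Thus (4) has probability $s^{|E|}S_\Theta=s^{m-1}\gamma_\Theta$. Since (4) says that the intervals have a common point, (2) follows.

The intervals meet exactly when the right endpoint of one lies in all the others, and that interval is then unique. For $\delta\notin\mathbb Z$,
$$\Pr[-X_j'\le\delta\le X_j]=1-\Pr[X_j<\delta]-\Pr[X_j'<-\delta]=sP_{a_j}(\delta).$$
Independence now gives (3). ∎

As a check, for $\Theta(8,8,8,8,8)$ formula (3) gives
$$\gamma_{16}=56000000-63666176-2134016+512=-9799680,$$
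which agrees with [F].

## 5. Proof of Theorem B(1)

If $g\le2$, every block is an edge, a cycle, or a graph $\Theta(a_1,a_2,a_3)$. By multiplicativity and (F2), only the last case needs proof.

If all three lengths have the same parity, the graph is bipartite, and (F1) lets us shorten a longest path by one. So we may assume
$$a_1\equiv a_2\not\equiv a_3\pmod 2.$$
Let $\mathcal P$ be the set of polynomials in $x=(1-s^2)/4$ with nonnegative coefficients. We study $\Phi(s)=s^2\gamma_\Theta$ by differentiating in $s$.

### Step 1: two integration rules

Let $f$ be a polynomial in $s$ with $f(0)=0$. Then
$$f'\in\mathcal P\ \Longrightarrow\ f\in s\mathcal P,\qquad\qquad f'\in s\mathcal P\ \Longrightarrow\ f\in s^2\mathcal P.\tag{5}$$
The first rule follows by induction from $(2n+1)x^n=(sx^n)'+\frac n2x^{n-1}$. For the second, the antiderivative of $sx^n$ that vanishes at $s=0$ is
$$\frac2{n+1}\bigl(4^{-n-1}-x^{n+1}\bigr)=\frac{2s^2}{(n+1)4^{n+1}}\sum_{i=0}^n(4x)^i.$$
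It therefore suffices to prove $\Phi'\in s\mathcal P$.

### Step 2: a formula for $\Phi$

Let $E_{ij}$ be the indicator that $I_i$ lies entirely to the left of $I_j$, that is, of $X_i+X_j'+\varepsilon_i-\varepsilon_j<0$. This relation is a strict partial order. Checking the partial orders on three elements shows that the indicator of $I_1\cap I_2\cap I_3\ne\emptyset$ equals
$$1-\sum_{i\ne j}E_{ij}+\sum_i(E_{ij}E_{ik}+E_{ji}E_{ki}).$$
In the last sum, $j$ and $k$ are the two indices other than $i$.

For each index, each term involves at most one of $X_i$ and $X_i'$. So we may drop the primes when taking expectations.

Put $\sigma_{ij}=\operatorname{sgn}(X_i+X_j)$. After dropping primes, parity gives $E_{ij}=E_{ji}=(1-\sigma_{ij})/2$ when $3\in\{i,j\}$. Also $E_{12}+E_{21}=1-\sigma_{12}$. By (2),
$$\Phi=\tfrac12\,\mathbb E\,[\sigma_{12}\sigma_{13}+\sigma_{12}\sigma_{23}+\sigma_{13}\sigma_{23}-1].\tag{6}$$

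### Step 3: differentiating

For a function $f$ of independent steps $\omega=\pm1$ of mean $s$, the Margulis–Russo formula reads
$$\frac d{ds}\mathbb Ef=\sum_\omega\mathbb E D_\omega f,\qquad D_\omega f=\tfrac12(f|_{\omega=1}-f|_{\omega=-1}).$$
It follows at once from multilinearity.

For $n\in\mathbb Z$ put $\kappa(n)=D_\omega\operatorname{sgn}(n+\omega)$. Thus $\kappa(0)=1$, $\kappa(\pm1)=\frac12$, and $\kappa$ vanishes elsewhere. For integers $m,n$ that are not both odd, inspection gives
$$D_\omega\bigl[\operatorname{sgn}(m+\omega)\operatorname{sgn}(n+\omega)\bigr]=\kappa(m)\operatorname{sgn}(n-m)+\kappa(n)\operatorname{sgn}(m-n).$$

For a step $\omega$ of $X_i$, write $X_i=Z_i+\omega$. By our parity assumption, $Z_i+X_j$ and $Z_i+X_k$ are not both odd. So (6) yields
$$\Phi'=\sum_{(i,j,k)}a_i\,\mathbb E\bigl[\kappa(Z_i+X_j)\,\psi_{a_k}(X_j)\bigr].\tag{7}$$
The sum is over the six orderings of $1,2,3$, and
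$$\psi_c(y)=\tfrac12\,\mathbb E\bigl[\operatorname{sgn}(W_c+y)+\operatorname{sgn}(W_c-y)\bigr]$$
is an even function of $y$.

Write $B_a(y)=\binom a{(a+y)/2}$, understood as zero unless $y\equiv a\pmod2$ and $|y|\le a$. For $a\equiv b\pmod 2$ put
$$M(a,b;c)=\sum_yB_a(y)B_b(y)\psi_c(y).$$
Note that $\Pr[W_a=-y]\Pr[W_b=y]=B_a(y)B_b(y)x^{(a+b)/2}$.

If $a_i+a_j$ is odd, the corresponding term of (7) is therefore
$$a_i\,x^{(a_i+a_j-1)/2}\,M(a_i-1,a_j;a_k).$$
If $a_i+a_j$ is even, we use the following identity, valid for $y\equiv a\pmod2$:
$$a\,\mathbb E\,\kappa(W_{a-1}+y)=\frac14\Bigl(\frac{a-y}q+\frac{a+y}p\Bigr)\Pr[W_a=-y]=\frac{a+sy}{4x}\Pr[W_a=-y].$$
The part containing $sy$ cancels between $y$ and $-y$. The term of (7) is then
$$\tfrac14a_i\,x^{(a_i+a_j)/2-1}\,M(a_i,a_j;a_k).$$
It remains to show that $M(a,b;c)\in s\mathcal P$.

### Step 4: real-rootedness

The polynomial $M=M(a,b;c)$ vanishes at $s=0$, where $W_c$ is symmetric. Differentiating once more gives
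$$M'=c\sum_{z\equiv c-1\ (2)}w(z)B_{c-1}(z)\,q^{(c-1+z)/2}p^{(c-1-z)/2},$$
where $w(z)=\sum_yB_a(y)B_b(y)\kappa(z-y)$. Depending on parity, $w(z)$ is either $(B_aB_b)(z)$ or the average of $(B_aB_b)(z-1)$ and $(B_aB_b)(z+1)$.

Maló's theorem [Ma] says that the coefficientwise product of two polynomials with only real nonpositive zeros has only real nonpositive zeros, unless it vanishes identically. Shifted binomial sequences have generating polynomials of this kind. Averaging adjacent coefficients preserves the property, since it multiplies the generating polynomial in $T$ by $(1+T)/2$.

So the displayed form in $p,q$ splits into real linear factors with nonnegative coefficients. It is also symmetric in $p$ and $q$. Hence it is a nonnegative constant times a product of factors
$$p+q=1,\qquad pq=x,\qquad(p+\lambda q)(\lambda p+q)=\lambda+(1-\lambda)^2x\quad(\lambda>0).$$
Thus $M'\in\mathcal P$, and (5) gives $M\in s\mathcal P$. Therefore $\Phi'\in s\mathcal P$, and (5) gives $\gamma_\Theta\in\mathcal P$. ∎

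## 6. Proof of Theorem B(2)

Let $k=2b+1\ge3$. For $0\le n\le b+1$ put
$$F_n=P_k(2n)=\sum_{r=n}^b\binom k{b-r}x^{b-r}U_{2r+1},$$
so that $F_{b+1}=0$.

Apply (3) to $\Theta=\Theta(k,k,k,k)$. The event $X_i=\pm(2n+1)$ has probability $\binom k{b-n}x^{b-n}(p^{2n+1}+q^{2n+1})$. For either sign, the four corresponding products sum to $(F_n^4-F_{n+1}^4)/(F_n-F_{n+1})$. With $R_n=(p^{2n+1}+q^{2n+1})/U_{2n+1}$, we get
$$\gamma_\Theta=\sum_{n=0}^bR_n(F_n^4-F_{n+1}^4)=F_0^4+\sum_{n=1}^b(R_n-R_{n-1})F_n^4.\tag{8}$$

This is an identity of rational functions in $x$, which we expand in $\tau=1/x$. The standard formulas
$$U_{r+1}=\sum_i\binom{r-i}i(-x)^i,\qquad p^r+q^r=\sum_i\frac r{r-i}\binom{r-i}i(-x)^i,$$
with sums over $0\le i\le r/2$, give
$$U_{2n+1}=(-x)^n\Bigl(1-\tfrac{n(n+1)}2\tau+O(\tau^2)\Bigr),\qquad R_n=(2n+1)\Bigl(1+\tfrac{n(n+1)}3\tau+O(\tau^2)\Bigr).$$
In particular, $R_n-R_{n-1}=2(1+n^2\tau)+O(\tau^2)$. Moreover,
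$$F_n=(-1)^n\binom{2b}{b+n}x^b\Bigl(1+\frac{b-kn^2}{2(2b-1)}\tau+O(\tau^2)\Bigr).\tag{9}$$
Formula (9) follows by downward induction on $n$ from $F_n-F_{n+1}=\binom k{b-n}x^{b-n}U_{2n+1}$. The induction step uses
$$\binom{2b}{b+n}=\frac{b+n+1}k\binom k{b-n},\qquad\binom{2b}{b+n+1}=\frac{b-n}k\binom k{b-n},$$
and
$$(b+n+1)(b-kn^2)+(b-n)\bigl(b-k(n+1)^2\bigr)=-k(2b-1)n(n+1).$$

Substituting in (8), we find that $\gamma_\Theta$ has degree $4b$, with
$$\gamma_{4b}=\sum_{n=-b}^b\binom{2b}{b+n}^4,\qquad\gamma_{4b-1}=\sum_{n=-b}^b\binom{2b}{b+n}^4\,\frac{2b-(2b+3)n^2}{2b-1}.\tag{10}$$

Take $b=7$. Every term of the second sum with $n\ne0$ is negative. The binomial coefficients for $n=0,1,2$ are $143\cdot24$, $143\cdot21$ and $143\cdot14$. Hence
$$13\gamma_{27}<143^4\,(14\cdot24^4-6\cdot21^4-108\cdot14^4)=-670950\cdot143^4<0.$$

For general $g\ge3$, add $g-3$ paths of length 3 between the ends of one edge of $\Theta$. The result is 2-connected, bipartite and series-parallel, and has cyclomatic number $g$. By Lemma 1 its γ-polynomial is $(1+2x)^{g-3}\gamma_\Theta$. By (10), its second-highest coefficient divided by its highest is
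$$\frac{g-3}2+\frac{2b-(2b+3)v_b}{2b-1},$$
where $v_b$ is the mean of $n^2$ under probabilities proportional to $\binom{2b}{b+n}^4$.

For each fixed $n$, we have $\binom{2b}{b+n}/\binom{2b}b\to1$ as $b\to\infty$. So the largest of these probabilities tends to 0, and $v_b\to\infty$. The ratio is therefore negative for large $b$. ∎

## 7. Proof of Theorem C for $c=1$

For a polynomial $f(x)$ of degree $n$ with leading coefficient $f_n$, put $\tilde f(\tau)=\tau^nf(1/\tau)/f_n$.

Let $\mathcal G$ be the class of connected graphs with $d$ even and $\gamma_{d/2}\ne0$. It contains $C_3$ and $K$, and is closed under gluing at a vertex. We may assume $r\ge1$. For $G\in\mathcal G$ write
$$\log\tilde\gamma_G(\tau)=\sum_{j\ge1}\lambda_j(G)\tau^j,\qquad\lambda(G)=(\lambda_1(G),\dots,\lambda_r(G)).$$
The vector $\lambda(G)$ is additive under gluing at a vertex.

**Lemma 3.** Every nonzero linear functional on $\mathbb R^r$ takes both signs on $\{\lambda(G):G\in\mathcal G\}$.

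*Proof.* Let $j$ be the last coordinate on which the functional depends. If $j=1$, use $\lambda_1(C_3)=\frac12$ and $\lambda_1(K)=-\frac{2664}{216}$.

Suppose $j\ge2$. Let $T=\Theta(2,k,\dots,k)$ have $m$ paths of length $k=2b+1$, and let $F_0,F_1$ be as in Section 6.

In (3), the path of length 2 contributes $2xF_0^m+(1-2x)F_1^m$. We have $P_2(\delta)=1$ for $|\delta|<2$ and $P_2(\delta)=0$ otherwise. So the other paths contribute only when $X_i=\pm1$, an event of probability $\binom kbx^b=F_0-F_1$. Their total contribution is $F_0^m-F_1^m$. Thus
$$\gamma_T=(1+2x)F_0^m-2xF_1^m.$$

Applying (2) to two paths of total length $k$ gives $s\gamma_{C_k}=1-2\Pr[W_k<0]=sF_0$. By (F2),
$$F_0=\sum_{i=0}^b\binom{2i}ix^i,\qquad F_1=F_0-\binom kbx^b.$$
The leading coefficient of $F_1$ is $-\frac b{b+1}$ times that of $F_0$. So $\gamma_T$ has degree $bm+1=d/2$, which means $T\in\mathcal G$, and
$$\tilde\gamma_T=\frac{(1+\tau/2)\tilde F_0^{\,m}-\rho_b\tilde F_1^{\,m}}{1-\rho_b},\qquad\rho_b=\Bigl(-\frac b{b+1}\Bigr)^m.$$

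Fix an integer $N\ge1$ and $\eta\in\{0,1\}$. Put $m=2Nb+\eta$ and let $b\to\infty$. Then $\rho_b\to\rho=(-1)^\eta e^{-2N}$.

All coefficients of $\tilde F_0$ and $\tilde F_1$ have absolute value at most 2. Their linear coefficients tend to $\frac14$ and $-\frac14$ respectively. Hence, coefficientwise in $z$,
$$\tilde\gamma_T(z/m)\longrightarrow e^{z/4}\,\frac{1-\rho e^{-z/2}}{1-\rho}.$$
Taking logarithms shows that $\lambda_i(T)/m^j\to0$ for $i<j$, while
$$\frac{\lambda_j(T)}{m^j}\longrightarrow-\frac{(-1/2)^j}{j!}\sum_{n\ge1}n^{j-1}\rho^n.$$
For large $N$, the last sum is nonzero and has the sign of $\rho$. The two choices of $\eta$ therefore give the functional opposite signs. ∎

By Lemma 3, finitely many vectors $\lambda(G_1),\dots,\lambda(G_h)$ generate $\mathbb R^r$ as a convex cone. Given $\Lambda\in\mathbb R^r$, write it as a nonnegative combination of these vectors. Round the coefficients to nonnegative even integers, and glue together that many copies of each $G_i$. The resulting leading γ-coefficient is positive. Then glue on one copy of $C_3$ if $\sigma_r=+1$, or one copy of $K$ if $\sigma_r=-1$.

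We obtain a graph $G\in\mathcal G$ whose leading γ-coefficient has sign $\sigma_r$ and which satisfies $\|\lambda(G)-\Lambda\|_\infty\le C$. The constant $C$ does not depend on $\Lambda$.

The coefficient of $\tau^j$ in $\tilde\gamma_G$ is $\gamma_{d/2-j}/\gamma_{d/2}$. It equals $\lambda_j$ plus a fixed polynomial in $\lambda_1,\dots,\lambda_{j-1}$. Choose $\Lambda_1,\dots,\Lambda_r$ successively. Give $\Lambda_j$ the sign $\sigma_{r-j}\sigma_r$, and make it large enough in absolute value, in terms of $C$ and the earlier choices, to determine the sign of that coefficient. Then $\gamma_{d/2-j}$ has sign $\sigma_{r-j}$ for $0\le j\le r$. ∎

## 8. Proof of Theorem C for $c\ge2$

For $A\subseteq V(H)$, let $H/A$ be obtained by identifying $A$ to one vertex and discarding loops and repeated edges.

**Lemma 4.** Let $H$ be connected, and let $A$ be a set of $c$ vertices at pairwise distance at most 2. Form $H_N$ by adding $N$ new vertices, each with neighbourhood $A$. There is a constant $\theta>0$ such that, coefficientwise,
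$$N^{1-c}\,\gamma_{H_N}(x)\longrightarrow\theta\,x^{c-1}\gamma_{H/A}(x)\qquad(N\to\infty).$$

*Proof.* Fix $a_0\in A$ and put $\Delta=\operatorname{conv}\{e_a-e_{a_0}:a\in A\}$. Describe a point of $L_{H_N}$ by its coordinates $n_1,\dots,n_N$ at the new vertices, together with the point $y\in L_H$ obtained by moving these masses to $a_0$. Put $n^\pm=\sum_i\max(\pm n_i,0)$.

Flow passing through a new vertex can be rerouted inside $H$ at no extra cost. So the norm of this point is
$$n^++n^-+\min\{\|y+z\|_H:\ z\in n^+\Delta-n^-\Delta\}.$$
The minimum is an integer, since the norm is. It is at most $\ell$ exactly when $y\in\ell Q_H+n^-\Delta-n^+\Delta$. Let $J(\ell,n^+,n^-)$ be the number of such $y$.

The number of lattice points in a Minkowski sum of nonnegative integer dilates of lattice polytopes is a polynomial in the dilation factors [Mc]. Thus $J$ is a polynomial.

Summing the coordinates in $A$ maps $L_H$ onto $L_{H/A}$ and $Q_H$ onto $Q_{H/A}$. The kernel of this map is the $(c-1)$-dimensional span of $\Delta$. Fix $\ell$. Over each lattice point of $\ell Q_{H/A}$, the fibre of our Minkowski sum is a fixed nonempty polytope plus $n^-\Delta-n^+\Delta$. Counting lattice points in these fibres asymptotically shows that $J$ has total degree $c-1$ in $(n^+,n^-)$, with top homogeneous part
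$$\operatorname{vol}(n^-\Delta-n^+\Delta)\cdot|\ell Q_{H/A}\cap L_{H/A}|.$$
Here volume is normalized so that the kernel lattice has covolume 1.

It follows that $Y(n^+,n^-)=(1-t)\sum_\ell J(\ell,n^+,n^-)t^\ell$ is a polynomial in $(n^+,n^-)$ with top part $\operatorname{vol}(n^-\Delta-n^+\Delta)\,S_{H/A}(t)$. By (1),
$$\gamma_{H_N}(x)=s^{|V(H)|-1}\,\mathbb E\,Y(n^+,n^-),$$
where the $n_i$ are independent with $\Pr[n_i=n]=s\,t^{|n|}$.

We have $\mathbb E\max(\pm n_i,0)=x/s$. So a mixed moment of $(n^+,n^-)$ of order $j$ is a polynomial in $N$ with leading term $(Nx/s)^j$. Therefore, for each fixed $t$, the value $\gamma_{H_N}(x)$ is a polynomial in $N$ of degree $c-1$. Its leading coefficient is
$$\operatorname{vol}(\Delta-\Delta)\,x^{c-1}s^{|V(H)|-c}S_{H/A}(t)=\operatorname{vol}(\Delta-\Delta)\,x^{c-1}\gamma_{H/A}(x).$$
Interpolation at $N=1,\dots,c$ shows that $\gamma_{H_N}(x)$ is a polynomial jointly in $N$ and $x$. So the convergence is coefficientwise. ∎

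Start with the graph $G$ from Section 7 and treat its original vertices one at a time. Replace the current vertex by a set $A$ of $c$ pairwise nonadjacent copies with the same neighbours, and call the result $H$. The copies are at pairwise distance 2, and $H/A$ is the previous graph. By Lemma 4, for large $N$ the graph $H_N$ has the prescribed block of signs, shifted by $c-1$ positions. Continue with $H_N$.

The final graph is $c$-connected. Indeed, deleting fewer than $c$ vertices leaves a copy of every vertex of $G$. Choosing one surviving copy of each gives a connected subgraph isomorphic to $G$, and every other remaining vertex has a neighbour in it. ∎
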